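\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[centering,width=15.1cm,height=22.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\begin{document}

\title{Chains of double points and node polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Fomin and G.~Mikhalkin proved that for $d\ge2\delta$, the number of
$\delta$-nodal plane curves of degree~$d$ through the appropriate number
of generic points is a polynomial in~$d$ of degree~$2\delta$.
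We give a short proof of this theorem, with the same threshold, from
textbook algebraic geometry. It involves no tropical correspondence, no
recursion or degeneration formula, and no universality theorem for
integrals on Hilbert schemes. Combined with classical facts about
singular curves, the same argument gives G\"ottsche's threshold
$d\ge\delta/2+1$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper aims to show that the polynomiality of Severi degrees of the
plane can be proved directly from their definition.

A curve in the complex projective plane $\PP^2$ is
\emph{$\delta$-nodal} if it is reduced (possibly reducible), has
$\delta$ nodes, and has no other singularities. The \emph{Severi degree}
$N^{d,\delta}$ counts the $\delta$-nodal curves of degree~$d$ through
$\frac{d(d+3)}2-\delta$ generic points.
P.~Di~Francesco and C.~Itzykson~\cite{DI} conjectured that for
fixed~$\delta$ and large~$d$, this number is a polynomial in~$d$ of
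degree~$2\delta$. L.~G\"ottsche~\cite{Go} predicted the range
$\delta\le 2d-2$, along with an extension to all surfaces.

\smallskip

S.~Fomin and G.~Mikhalkin \cite[Theorem~5.1]{FM} established
polynomiality for $d\ge2\delta$. They pass from complex curves to
tropical ones, then to floor diagrams, and finally cut the diagrams into
templates. F.~Block~\cite{Bl} extended this argument to $d\ge\delta$;
see also~\cite{BCK}. An earlier approach of Y.~Choi rests on Z.~Ran's
recursion; see \cite{Ch} and the account in \cite[Section~5]{FM}.
For arbitrary surfaces, there are proofs by Y.-J.~Tzeng~\cite{Tz}, using
degeneration and algebraic cobordism; by M.~Kool, V.~Shende, and
R.~P.~Thomas~\cite{KST}, using BPS calculus and the recursion
of~\cite{EGL}; and by J.~V.~Rennemo~\cite{Re}, using a universality
theorem for tautological integrals. Building on~\cite{KST}, S.~Kleiman
and V.~Shende~\cite{KS} obtained the range $\delta\le2d-2$.

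\smallskip

For the plane, none of these tools is needed. A curve is singular at a
point~$x$ when it contains the \emph{double point} defined by the square
of the maximal ideal of~$x$. We build a union of $\delta$ double points
in $2\delta$ steps, each multiplying the ideal by one maximal ideal, and
we keep track of the whole chain as the points collide. Each step of the
limiting chain is still annihilated by a maximal ideal
(Lemma~\ref{lem:chain}). This observation has two consequences. First,
a certain Chern number is a polynomial in~$d$ with leading
term~$3^\delta d^{2\delta}$. Second, for $d\ge2\delta$, collisions
contribute nothing to this number, so that it equals
$\delta!\,N^{d,\delta}$.

\smallskip

The Chern number in question is, up to the factor $\delta!$, the one
introduced by G\"ottsche \cite[Section~5]{Go}, following J.~Harris and
R.~Pandharipande~\cite{HP}. G\"ottsche showed by a dimension count that
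it enumerates nodal curves, with positive multiplicities, when
$d\ge\max(5\delta-1,5)$; it is also the starting point of \cite{Re,Tz}.
Our dimension count is modeled on his, but we do not use his result.
Filtering a tautological bundle by means of nested subschemes is a known
device as well \cite{Be,EGL,Ra}. Our contribution is to notice that for
the plane, the chain described above yields the polynomiality, the
degree, and the threshold, with no need to describe the limits or to
evaluate any integral over them.

\smallskip

Section~\ref{sec:chains} constructs the chain and derives the two
properties that we need. Section~\ref{sec:node} proves the theorem of
Fomin and Mikhalkin (Theorem~\ref{th:main}). These two sections assume
only the existence and projectivity of Hilbert schemes, generic
smoothness and Bertini's theorem \cite[Section~III.10]{Ha}, and the basic
properties of Chern classes \cite[Sections~3.2 and~14.1]{Fu}.
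Section~\ref{sec:threshold} is a supplement which extends the range to
$\delta\le2d-2$.

\section{Chains of double points}
\label{sec:chains}

\subsection{The space of chains}

Fix $\delta\ge1$. Let $U\subset(\PP^2)^\delta$ be the set of tuples
$(x_1,\dots,x_\delta)$ of distinct points. We list each point twice:
\[
(y_1,y_2,\dots,y_{2\delta})=(x_1,x_1,x_2,x_2,\dots,x_\delta,x_\delta).
\]
Let $J_k$ be the ideal sheaf of the graph of $y_k:U\to\PP^2$. The product
$J_1\cdots J_k$ defines a subscheme of $U\times\PP^2$ whose fibers
consist of $\lfloor k/2\rfloor$ double points and, for odd~$k$, one
simple point. It is finite and flat over~$U$, of degree
$\lfloor 3k/2\rfloor$.

\begin{definition}[\emph{The space of chains}]
These $2\delta$ families define a morphism
\[
U\longrightarrow H=\prod_{k=1}^{2\delta}\Hilb^{\lfloor 3k/2\rfloor}(\PP^2).
\]
Let $W$ be the closure of its graph in $(\PP^2)^\delta\times H$, with the
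reduced structure.
\end{definition}

Thus $W$ is an irreducible projective variety of dimension~$2\delta$,
possibly singular, and $W\to(\PP^2)^\delta$ is an isomorphism over~$U$.
From now on, we regard $U$ as an open subset of~$W$, the $x_i$ and $y_k$
as maps $W\to\PP^2$, and $J_k$ as the ideal sheaf of the graph of~$y_k$
in $W\times\PP^2$. The universal families pull back to subschemes
$Z_k\subset W\times\PP^2$, finite and flat over~$W$. Let $I_k$ be the
ideal sheaf of~$Z_k$, with $Z_0=\emptyset$. We write $Z=Z_{2\delta}$, and
denote its fiber over $w\in W$ by $Z(w)$.

\begin{lemma}
\label{lem:chain}
For $1\le k\le2\delta$, we have $J_kI_{k-1}\subset I_k\subset I_{k-1}$.
\end{lemma}

\begin{proof}
Each $\OO_{Z_j}$ is flat, hence torsion-free, over~$W$. So a local
function on $W\times\PP^2$ belongs to~$I_j$ as soon as it does so
over~$U$. Over~$U$ we have $I_k=J_kI_{k-1}$, and both inclusions follow.
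\end{proof}

\subsection{Two consequences}

Let $\pi:W\times\PP^2\to W$ be the projection. Then
\[
E_d=\pi_*\bigl(\OO_Z\otimes\OO_{\PP^2}(d)\bigr)
\]
is a vector bundle of rank $3\delta$ on~$W$, with fibers
$H^0(Z(w),\OO(d))$.

\begin{proposition}
\label{prop:poly}
The number $\int_W c_{2\delta}(E_d)$ is a polynomial in~$d$ with integer
coefficients and leading term $3^\delta d^{2\delta}$.
\end{proposition}

\begin{proof}
Since $Z$ is finite over~$W$, the functor $\pi_*$ is exact on coherent
sheaves on~$Z$. The sheaf $M_k=\pi_*(I_{k-1}/I_k)$ is the kernel of the
surjection of vector bundles $\pi_*\OO_{Z_k}\to\pi_*\OO_{Z_{k-1}}$. It is
therefore a vector bundle, of rank~$1$ for odd~$k$ and of rank~$2$ for
even~$k$. By Lemma~\ref{lem:chain}, $I_{k-1}/I_k$ is a sheaf on the graph
of~$y_k$. This graph is a copy of~$W$ on which $\OO_{\PP^2}(d)$ restricts
to $y_k^*\OO(d)$. Hence $E_d$ has a filtration with quotients
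$M_k\otimes y_k^*\OO(d)$, and Whitney's formula gives
\begin{equation}
\label{eq:whitney}
c(E_d)=\prod_{i=1}^\delta\,\prod_{j=1}^3\,(1+a_{ij}+d\,h_i).
\end{equation}
Here $h_i=c_1(x_i^*\OO(1))$, and $a_{i1},a_{i2},a_{i3}$ are the Chern
roots of $M_{2i-1}\oplus M_{2i}$. None of these depends on~$d$. So
$\int_W c_{2\delta}(E_d)$ is an integer polynomial in~$d$ of degree at
most~$2\delta$. Since $h_i^3=0$ and $W\to(\PP^2)^\delta$ is birational,
the coefficient of $d^{2\delta}$ is
\[
\int_W\prod_{i=1}^\delta(1+h_i)^3=3^\delta\int_W h_1^2\cdots h_\delta^2=3^\delta.
\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:onto}
If $d\ge2\delta-1$, then the restriction map
$H^0(\PP^2,\OO(d))\to H^0(Z(w),\OO(d))$ is surjective for every $w\in W$.
\end{proposition}

\begin{proof}
Choose an affine chart, with coordinates $(u,v)$, containing all the
points $y_k(w)=(u_k,v_k)$. Lemma~\ref{lem:chain} gives
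$J_1\cdots J_{2\delta}\subset I_{2\delta}$. So $Z(w)$ lies in this chart,
and for $0\le a\le2\delta$, its ideal contains
\[
\prod_{k\le a}(u-u_k)\prod_{k>a}(v-v_k)
=u^av^{2\delta-a}+(\text{terms of lower degree}).
\]
Modulo this ideal, any polynomial can thus be reduced to one of degree at
most $2\delta-1$.
\end{proof}

This last argument is an elementary case of the regularity bound for
products of ideals of linear subspaces~\cite{CoH}.

\section{Node polynomials}
\label{sec:node}

Define the \emph{node polynomials} by $N_0(d)=1$ and
\begin{equation}
\label{eq:node}
N_\delta(d)=\frac1{\delta!}\int_W c_{2\delta}(E_d)\qquad(\delta\ge1).
\end{equation}

\begin{theorem}
\label{th:main}
The polynomial $N_\delta(d)\in\QQ[d]$ has degree $2\delta$ and leading
coefficient $3^\delta/\delta!$. For every positive integer $d\ge2\delta$,
we have $N^{d,\delta}=N_\delta(d)$.
\end{theorem}

The case $\delta=0$ is trivial, so we continue to assume $\delta\ge1$.
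Let $P$ be the projective space of curves of degree~$d$, and let
\[
n=\dim P-\delta=\tfrac{d(d+3)}2-\delta
\]
be the number of point conditions.

\begin{definition}[\emph{The incidence scheme}]
Restricting the equation of a curve $C$ to $Z(w)$ defines a section~$s$
of the bundle $E_d\boxtimes\OO_P(1)$ on $W\times P$. Its zero scheme is
\[
X=\{(w,C): Z(w)\subset C\}.
\]
Let $X^\circ\subset X$ consist of the pairs in which $w\in U$ and $C$ is
$\delta$-nodal.
\end{definition}

For $w\in U$, the condition $Z(w)\subset C$ says that $C$ is singular at
$x_1,\dots,x_\delta$. So a point of $X^\circ$ is a $\delta$-nodal curve
together with an ordering of its nodes. The set $X^\circ$ is open in~$X$,
because a small deformation of a node has at most one singular point,
which is again a node.

\begin{lemma}
\label{lem:good}
If $d\ge2\delta$, then
\begin{itemize}
\item[(a)] the scheme $X^\circ$ is smooth of pure dimension~$n$;
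\item[(b)] the image of $X\setminus X^\circ$ in $P$ has dimension less
than~$n$.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:onto}, $X$ is a projective bundle over~$W$ with
fibers of codimension $3\delta$ in~$P$. Hence $X$ is irreducible of
dimension~$n$, and its part lying over~$U$ is smooth. It remains to see
that $X^\circ\neq\emptyset$.

Fix $w\in U$. The linear system of curves singular at
$x_1,\dots,x_\delta$ contains every curve made of two lines through
each~$x_i$ and $d-2\delta$ further lines. So it has no base points other
than the~$x_i$, and its general member has a node at each~$x_i$. By
Bertini's theorem, this member is smooth elsewhere.
\end{proof}

\begin{lemma}
\label{lem:count}
If $n\ge1$ and conditions {\rm(a)} and {\rm(b)} hold, then
$N^{d,\delta}=N_\delta(d)$.
\end{lemma}

\begin{proof}
Let $q=(q_1,\dots,q_n)\in(\PP^2)^n$ be generic, and let
$\Lambda\cong\PP^\delta$ be the linear system of curves through these
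points. By~(b), the $n$-tuples lying on a curve coming from
$X\setminus X^\circ$ form a set of dimension less than~$2n$. By~(a), so
do the $n$-tuples which lie on a $\delta$-nodal curve and include one of
its nodes. Our $q$ avoids both sets. Therefore the scheme
$X\cap(W\times\Lambda)$ is the fiber over~$q$ of the projection
$Y\to(\PP^2)^n$, where
\[
Y=\{(w,C,p_1,\dots,p_n): (w,C)\in X^\circ,\
\text{each $p_j$ is a smooth point of $C$}\}.
\]
Now $Y$ is smooth over $X^\circ$ of relative dimension~$n$, so it is
smooth of dimension~$2n$. By generic smoothness, the fiber over~$q$ is
finite and reduced. It has $\delta!\,N^{d,\delta}$ points, one for each
$\delta$-nodal curve through~$q$ and each ordering of its nodes.

Thus the restriction of $s$ to the $3\delta$-dimensional projective
variety $W\times\Lambda$ has exactly $\delta!\,N^{d,\delta}$ zeros, all
simple and all in the smooth open set $U\times\Lambda$. Such zeros are
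counted by the top Chern class \cite[Proposition~14.1]{Fu}. Writing $\xi$
for the hyperplane class of~$\Lambda$, we get
\[
\delta!\,N^{d,\delta}
=\int_{W\times\Lambda}c_{3\delta}\bigl(E_d\boxtimes\OO(1)\bigr)
=\int_{W\times\Lambda}\sum_k c_k(E_d)\,\xi^{3\delta-k}
=\int_W c_{2\delta}(E_d).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The first assertion is Proposition~\ref{prop:poly}. The second follows
from Lemmas \ref{lem:good} and~\ref{lem:count}.
\end{proof}

\begin{example}[\emph{One node}]
Here $W=\PP^2$. Taking the three partial derivatives of a form identifies
$E_d$ with $\OO(d-1)^{\oplus3}$. This gives Steiner's formula
$N_1(d)=3(d-1)^2$.
\end{example}

\begin{example}[\emph{Two nodes}]
We may compute on the blowup of $\PP^2\times\PP^2$ along the diagonal;
let $e$ be the exceptional divisor. Indeed, in moving affine coordinates
in which $x_1=(0,0)$ and $x_2=(t,0)$, the chain extends flatly across
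$t=0$ by
\[
I_3=\bigl(v^2,\ uv,\ u^2(u-t)\bigr),\qquad
I_4=\bigl(v^2,\ uv(u-t),\ u^2(u-t)^2\bigr).
\]
The bundle $M_3$ is generated by $u^2$, whose value at $x_2$ is~$t^2$; so
$M_3=\OO(-2e)$. The bundle $M_4$ is generated by $uv$ and $u^2(u-t)$,
whose differentials at $x_2$ are $t\,\mathrm{d}v$ and
$t^2\,\mathrm{d}u$. The conormal and cotangent spaces at $x_2$ of the
line $v=0$ form line bundles with classes $-h_1-2h_2+e$ and $h_1-h_2-e$.
Hence $M_4$ has Chern roots $-h_1-2h_2$ and $h_1-h_2-3e$, and
\eqref{eq:whitney} becomes
\[
(1+(d-1)h_1)^3\,(1+dh_2-2e)\,(1+(d-2)h_2-h_1)\,(1+(d-1)h_2+h_1-3e).
\]
Using $eh_1=eh_2$, $\int h_1^2h_2^2=1$, and $\int e^2h_1^2=-1$, we
recover Cayley's formula
\[
N_2(d)=\tfrac32(d-1)(d-2)(3d^2-3d-11).
\]
\end{example}

\begin{remark}
We do not propose \eqref{eq:node} as a practical way to tabulate node
polynomials. For large~$\delta$, one can use the templates of
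\cite{Bl,FM}, or interpolate $2\delta+1$ values beyond the threshold,
computed by the recursion of~\cite{CH}.
\end{remark}

\section{The G\"ottsche threshold}
\label{sec:threshold}

The hypothesis $d\ge2\delta$ was used only to verify conditions (a)
and~(b). Verifying them in a wider range gives a short proof of the
following result of Kleiman and Shende~\cite{KS}.

\begin{theorem}
\label{th:threshold}
If $\delta\le2d-2$, then $N^{d,\delta}=N_\delta(d)$.
\end{theorem}

\begin{remark}
By Block's computations~\cite{Bl}, this threshold is optimal for
$3\le\delta\le14$.
\end{remark}

For a point $p$ of a reduced curve~$C$, let $\delta(C,p)$ be the colength
of $\OO_{C,p}$ in its normalization. It is $0$ at a smooth point,
positive at a singular point, and $1$ at a node. The \emph{cogenus} of
$C$ is $\sum_p\delta(C,p)$. We quote two classical results.
\begin{itemize}
\item
\emph{(Dimension of equigeneric families} \cite{Za}; see also
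\cite[Propositions~2.1 and~2.2]{CH}.\emph{)}
The reduced curves of cogenus~$k$ have codimension at least $k$ in~$P$,
and those among them which are not nodal have codimension greater
than~$k$.
\item
\emph{(Semicontinuity} \cite{Te}; see also
\cite[Section~II.2.6]{GLS}.\emph{)}
Let $C_t$ be a holomorphic one-parameter deformation of a reduced plane
curve germ $(C,p)$. For small~$t$, the sum of the numbers
$\delta(C_t,p')$ over the points $p'$ near~$p$ is at most $\delta(C,p)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:threshold}]
We may assume $\delta\ge1$. Note that $n\ge(d^2-d+4)/2>0$. By
Lemma~\ref{lem:count}, it suffices to check (a) and~(b); in~(a), we allow
$X^\circ$ to be empty.

(a) Let $(w,C)\in X^\circ$, and let $f$ be an equation of $C$ in an
affine chart containing the nodes. Near $(w,C)$, the scheme $X$ is cut
out of $U\times P$ by the $3\delta$ equations $f(x_i)=0$,
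$\nabla f(x_i)=0$. Their linearization is
\[
(\dot x_1,\dots,\dot x_\delta,\dot f)\longmapsto
\bigl(\dot f(x_i),\ \nabla\dot f(x_i)+\operatorname{Hess}f(x_i)\,\dot x_i\bigr)_{1\le i\le\delta}\,.
\]
We must show that this map is surjective. The Hessians are invertible, so
it is enough that the nodes impose independent conditions on forms of
degree~$d$. We recall the standard argument. If $\nu:\widetilde C\to C$
is the normalization, then by adjunction, the subsheaf of $\OO_C(d)$ of
sections vanishing at the nodes is
$\nu_*(\omega_{\widetilde C}\otimes\nu^*\OO(3))$. Its $H^1$ vanishes by
Serre duality. So sections of $\OO_C(d)$ take arbitrary values at the
nodes, and every such section extends to~$\PP^2$.

(b) Let $(w,C)\in X$ with $C$ reduced. We claim that for each $p\in C$,
\begin{equation}
\label{eq:collide}
\#\{i: x_i(w)=p\}\le\delta(C,p).
\end{equation}
Choose a holomorphic arc $w(t)$ in $W$ with $w(0)=w$ and $w(t)\in U$ for
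$t\ne0$. A local equation of $C$ at~$p$ lies in the ideal of $Z(w)$, so
it lifts to a germ $f_t$ in the ideal of the family $Z(w(t))$. For small
$t\neq0$, the curve $f_t=0$ is singular at those of the distinct points
$x_i(w(t))$ which tend to~$p$. Semicontinuity now
gives~\eqref{eq:collide}.

All the points $x_i(w)$ lie in $Z(w)$, hence on~$C$. So
by~\eqref{eq:collide}, the cogenus of $C$ is at least~$\delta$. Moreover,
if $C$ is $\delta$-nodal, then the $x_i(w)$ are distinct, and
$(w,C)\in X^\circ$. Thus a reduced curve coming from $X\setminus X^\circ$
either has cogenus greater than~$\delta$, or has cogenus $\delta$ and is
not nodal. These curves have codimension greater than $\delta$ in~$P$.

Finally, we count parameters for nonreduced curves, as in~\cite{KS}. Such
a curve has the form $A+2B$, where $b=\deg B$ satisfies $1\le b\le d/2$.
For a given~$b$, these curves have codimension
\[
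\frac{b\,(4d-5b+3)}2=2d-1+\frac{(b-1)(4d-5b-2)}2\ge2d-1>\delta.
\qedhere
\]
\end{proof}

\end{document}
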